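# Shortest Watchman Routes in a Simple Polygon in Subcubic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A watchman route in a simple polygon $P$ with $n$ vertices is a closed curve from which all of $P$ can be seen. We show that a shortest watchman route can be computed exactly in $O(n^{5/2}\log^3 n)$ expected time, or in $O(n^3\log^3 n)$ time deterministically. If the route must pass through a given point on the boundary, $O(n^2\log^2 n)$ deterministic time suffices. The best earlier bounds known to us are $O(n^4)$ for the first problem and $O(n^3)$ for the second, and these exponents date from 2003. Our algorithm stores only a constant amount of information on each chord that the route must reach, and recovers everything else by binary search.

## 1 Introduction

In the watchman route problem we are given a simple polygon $P$ with $n$ vertices, and we ask for a shortest closed curve in $P$ such that every point of $P$ is visible from some point of the curve. In the *anchored* version the curve must contain a given point $s\in\partial P$. In the *floating* version no point is prescribed. We write $\pi(p,q)$ for the geodesic, or shortest path, between $p$ and $q$ in $P$, and $d(p,q)$ for its length.

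**Motivation.** A watchman route models the patrol of a single mobile guard, and it is one of the few guarding problems that can be solved exactly in polynomial time. An optimal route behaves like a light ray that reflects off certain chords of $P$. The difficulty is to decide which chords it reflects off, as there are exponentially many choices. The fastest known anchored algorithms resolve this by dynamic programming over the crossings of the chords. There may be $\Theta(n^2)$ crossings, and tracing the optimal path to one of them takes linear time. To get below cubic time, we will avoid computing most of these paths.

**Related Work.** Chin and Ntafos introduced the problem [5] and gave the first algorithm for the anchored version in a simple polygon [6]. Faster algorithms followed, including one with a claimed quadratic bound, but Hammar and Nilsson [11] showed that these early time analyses were flawed. Tan, Hirata, and Inagaki [17] then obtained $O(n^4)$ time by dynamic programming. Carlsson, Jonsson, and Nilsson [4] solved the floating version in $O(n^6)$ time, and Tan [16] improved this to $O(n^5)$ using a linear number of anchored problems.

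The closest work to ours is that of Dror, Efrat, Lubiw, and Mitchell [7]. Their *last step shortest path maps* give $O(n^3\log n)$ time for the anchored version and $O(n^4\log n)$ for the floating version. Tan and Jiang [18] removed the logarithmic factor. We know of no later improvement.

Our representation resembles one that Arge and Staals [2] developed for dynamic geodesic nearest neighbor searching. They observe that the structure induced across a chord is ordered along that chord. They store only its topological skeleton, and replace its complicated parts by an oracle that answers left/right questions using two-point shortest path queries. We also use a skeleton and an oracle, for the distance functions of the watchman problem. Both the skeleton and the oracle are different from theirs, and we do not use their lemmas.

**Our Results.** We solve the anchored problem deterministically in $O(nk+k^2\log^2 n)$ time, where $k=O(n)$ is the number of essential cuts (defined in Section 2). We solve the floating problem in $O(n^{5/2}\log^3 n)$ expected time, with an algorithm whose output is always optimal. Without randomization it runs in $O(n^3\log^3 n)$ time. All results are for polygons in general position, on a real RAM with square roots. We do not claim that these exponents are optimal.

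**The Global Approach.** For a point $p$ on a chord, consider the shortest path that visits all earlier chords and then goes to $p$. We record only the side from which this path arrives at $p$. This side changes only $O(1)$ times along the chord. The recorded sides are enough to compare the direction of an optimal path with any given direction, by following a single line through the earlier chords. We show this in Section 3, and use it to recover an optimal path in Section 4.

For the floating problem we define $O(n)$ groups of possible starting points, each of which can be binary searched. In Section 5 we show how to go from any such starting point either to a better one or to an optimal route. In Section 6 we combine this with random sampling, so that we search only $O(\sqrt n)$ groups in expectation.

## 2 An Overview of the Algorithm

Extend an edge $e$ of $P$ beyond a reflex endpoint until it hits $\partial P$. The new segment is a *cut*. It splits $P$ into two closed subpolygons, and the one containing $e$ is its *pocket*. A pocket and its cut are *essential* if the pocket contains no other pocket. The essential cuts can be found in $O(n\log n)$ time by ray shooting [10] and sorting. From now on we consider only these.

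We assume general position: no three vertices are collinear, and no three cuts share a point in the interior of $P$.

Let $H_1,\dots,H_k$ be the pockets. We direct the cut $c_i$ of $H_i$ from $a_i$ to $b_i$ so that $H_i$ lies to its right, and let $\tau_i$ be its unit direction. Thus $H_i\cap\partial P$ is the counterclockwise arc from $a_i$ to $b_i$. None of these arcs contains another, so we can number the pockets such that both $a_1,\dots,a_k$ and $b_1,\dots,b_k$ are in counterclockwise order. A curve *visits* a sequence of pockets if it passes through a point of each, in the given order. Consecutive points may coincide.

**Lemma 1** (see [4, 6, 7])**.**

1. *A closed curve in $P$ is a watchman route if and only if it meets every essential pocket.*
2. *Some shortest watchman route visits $H_1,\dots,H_k$ in cyclic order.*
3. *For $s\in\partial P$, some shortest watchman route through $s$ visits the pockets not containing $s$ in counterclockwise order, starting from $s$.*

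We use the following standard facts. Geodesics in $P$ are unique and bend only at vertices. Each of the two subpolygons defined by a chord contains the geodesic between any two of its points. Finally, $P$ is a CAT(0) space, so the distance is *convex*: if $p$ and $q$ move along geodesics at constant speeds, then $d(p,q)$ is a convex function of time [3, Proposition II.2.2].

We preprocess $P$ in $O(n)$ time so that the first edge of any geodesic can be found in $O(\log n)$ time, and the whole geodesic in $O(n)$ time [9, 12].

**Handling a Fixed Start.** Our main subroutine solves the following *path problem*. We are given any points $s,t\in P$ and some of the pockets, listed counterclockwise from any one of them. We want a shortest path from $s$ to $t$ that visits these pockets. In Sections 3 and 4 we renumber the given pockets as $H_1,\dots,H_k$. Following Dror et al. [7], define
$$f_0(x)=d(s,x),\qquad f_j(x)=\min_{q\in H_j}\bigl(f_{j-1}(q)+d(q,x)\bigr).$$
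The optimal length is $f_k(t)$. We never construct these functions. Instead, for $j=1,\dots,k$, we compute a constant-size *signature* of $f_{j-1}$ on $c_j$.

We determine which pockets contain $s$ and $t$ in $O(nk)$ time. For a point on a cut, membership in a pocket takes $O(1)$ time, using the boundary order of the endpoints and one orientation test.

**Handling a Floating Start.** A closed route through a point $x$ is a path with $s=t=x$. We use the path problem as a black box inside a local search over such points.

## 3 Representing a Distance Function

We first collect some properties of the functions $f_j$.

**Lemma 2.** *The function $f_j$ is convex along geodesics and 1-Lipschitz with respect to $d$. For $j\ge1$ it equals $f_{j-1}$ on $H_j$, and for $x\notin H_j$ we have*
$$f_j(x)=\min_{q\in c_j}\bigl(f_{j-1}(q)+d(q,x)\bigr).\tag{1}$$
*If $x\notin H_j$ is interior to $P$, then $f_j$ is continuously differentiable near $x$. Its gradient is the unit direction in which $\pi(q,x)$ arrives at $x$, for any minimizer $q$ of (1). The same holds for $f_0$ at interior points $x\ne s$, with $q=s$.*

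*Proof.* Given optimal paths to $x$ and $x'$, move the visiting points of the first along geodesics to those of the second. They stay in their pockets, and the total length is convex in time. This gives convexity. The Lipschitz property is the triangle inequality, and it implies that $f_j=f_{j-1}$ on $H_j$. It also implies (1), since a path from $H_j$ to $x\notin H_j$ meets $c_j$.

Let $v\neq x$ be a point close to $x$ on the last edge of $\pi(q,x)$. Near $x$, the convex function $f_j$ is bounded from above by the smooth function $y\mapsto f_{j-1}(q)+d(q,v)+\|v-y\|$, with equality at $x$. Hence $f_j$ is differentiable at $x$, with the same gradient. A differentiable convex function on an open set has a continuous gradient. ∎

Fix $j$, and let $g_j$ be the restriction of $f_{j-1}$ to $c_j$, parameterized by arc length. It is convex. Choose coordinates in which $c_j$ lies on the $x$-axis and points to the right, so that $H_j$ lies locally below it.

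Let $\ell_j(x)$ be the largest index $1\le\ell<j$ with $x\notin H_\ell$, or $0$ if there is none. A *junction* of $c_j$ is an interior point $z$ of $P$ where $c_j$ crosses a cut $c_\ell$ with $\ell<j$, such that $z\in H_i$ for all $\ell<i<j$. Removing the junctions, the endpoints, and $s$ from $c_j$ leaves open segments that we call *runs*.

A point $p$ of a run lies in the interior of $H_i$ for all $\ell_j(p)<i<j$, since otherwise it would be a junction. So $\ell_j$ has a constant value $\ell$ on the run, and $f_{j-1}=f_\ell$ in a neighborhood of the run. By Lemma 2, the gradient $w_j(p)=\nabla f_{j-1}(p)$ is a unit vector that is continuous along the run, and
$$g_j'(p)=w_j(p)\cdot\tau_j .$$
The *type* of $p$ is *entering* if $w_j(p)$ points downward, *leaving* if it points upward, *forward* if it equals $\tau_j$, and *backward* if it equals $-\tau_j$.

**Lemma 3.** *All points of a run have the same type. The backward runs form a prefix of $c_j$, and the forward runs form a suffix.*

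*Proof.* Let $p$ be forward. Since $g_j'$ is non-decreasing and at most $1$, all later points of runs are forward. The last edge of the optimal path to $p$ runs along $c_j$. It starts at a vertex, at $s$, or on the cut with index $\ell_j(p)$, so it does not start inside the run of $p$. Hence the earlier points of this run are forward too. The backward case is symmetric. On any other run, the vertical component of $w_j$ is continuous and nonzero, so its sign is constant. ∎

The *slant* $\kappa(z)$ of a junction $z\in c_j\cap c_\ell$ is the number for which $c_\ell$ is parallel to $(\kappa(z),1)$. The slant depends only on the two cuts, yet it restricts how the type can change.

**Lemma 4.** *Let $z\ne s$ be a junction. If the type changes from entering to leaving at $z$, then $\kappa(z)<0$. If it changes from leaving to entering, then $\kappa(z)>0$.*

*Proof.* On the two runs next to $z$, the derivative $g_j'$ is non-decreasing and lies in $(-1,1)$. So $w_j$ has one-sided limits $w^-$ and $w^+$ at $z$. Their vertical components are nonzero and have the same signs as on the respective runs.

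Let $z\in c_\ell$. No third cut contains $z$. Hence $f_{j-1}=f_\ell$ near $z$, and $z$ lies in a run of $c_\ell$. The vectors $w^\pm$ are limits of gradients of $f_\ell$, so they are subgradients of $f_\ell$ at $z$. The restriction of $f_\ell$ to $c_\ell$ is $g_\ell$, which is differentiable at $z$. It follows that $w^+\cdot\tau_\ell=w^-\cdot\tau_\ell$, that is,
$$w^+-w^-=\mu\,(1,-\kappa(z))$$
for some $\mu$. Convexity of $g_j$ gives $\mu\ge0$. Comparing vertical components proves the lemma. ∎

Next we use the boundary order of the pockets.

**Lemma 5.** *The junctions with positive slant are consecutive along $c_j$.*

*Proof.* Call a junction $z_\ell\in c_j\cap c_\ell$ an *entry* if $c_j$ enters $H_\ell$ there, and an *exit* otherwise. Consider two junctions $z_h$ and $z_\ell$ with $h<\ell$. By definition, $z_h\in H_\ell$. So $z_h$ comes after $z_\ell$ if $z_\ell$ is an entry, and before $z_\ell$ if $z_\ell$ is an exit. In particular, all entries precede all exits.

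Suppose that both are entries. Then $a_h$ and $a_\ell$ lie on the arc of $H_j$, and the counterclockwise order around $H_j$ is
$$a_j,\ a_h,\ a_\ell,\ b_j,\ z_h,\ z_\ell .$$
Thus $c_h$ and $c_\ell$ cross inside $H_j$, and hence below the $x$-axis. So the slants of the entries increase from left to right.

Suppose that both are exits. Then the order around $H_j$ is
$$a_j,\ b_h,\ b_\ell,\ b_j,\ z_\ell,\ z_h ,$$
so the two cuts do not cross inside $H_j$. If they did not cross outside $H_j$ either, we would have $H_h\subset H_\ell$, and $H_\ell$ would not be essential. Thus they cross above the $x$-axis. So the slants of the exits decrease from left to right.

The sequence of slants therefore first increases and then decreases. Its positive terms are consecutive. ∎

Split $c_j$ at the first and last junction of positive slant, and at $s$ if $s\in c_j$. We obtain at most four *parts*. Lemmas 4 and 5 give the following.

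**Corollary 6.** *After discarding the forward and backward runs, the type changes at most once in each part of $c_j$.*

The *signature* of $c_j$ lists the points where the type changes, together with the types in between. It has constant size. The junctions and parts can be found in $O(k)$ time by intersecting $c_j$ with $H_{j-1},H_{j-2},\dots$ in turn.

**Querying a Direction.** We support two queries on a point $p$ in a run of $c_j$ and a unit vector $u$.

- $\mathrm{Side}(j,p,u)$: does $w_j(p)$ point to the left or to the right of $u$?
- $\mathrm{Slope}(j,p,u)$: is $g_j'(p)$ larger or smaller than $u\cdot\tau_j$?

The procedure below examines the line through $p$ with direction $u$, and images of this line under reflections in cuts. A query is *generic* if none of the examined lines contains a vertex, an endpoint of a cut, a crossing of two cuts, or $s$.

**Lemma 7.** *A generic query never results in a tie. Given the signatures of $c_1,\dots,c_{j-1}$, we can answer a generic query $\mathrm{Side}(j,p,u)$ in $O(k\log n)$ time. Given also the signature of $c_j$, the same holds for $\mathrm{Slope}(j,p,u)$.*

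*Proof.* We use induction on $j$.

To answer $\mathrm{Slope}(j,p,u)$, look up the type of $p$. Genericity gives $|u\cdot\tau_j|<1$, so the answer is immediate if $p$ is forward or backward. Otherwise, reflect $u$ in $c_j$ if necessary, so that it points to the same side of $c_j$ as $w_j(p)$. This does not change $u\cdot\tau_j$. On an open half-circle bounded by $\pm\tau_j$, the component along $\tau_j$ is strictly monotone in the angle. Hence one Side query with index $j$ gives the answer.

To answer $\mathrm{Side}(j,p,u)$, find $\ell=\ell_j(p)$ by scanning the indices downward from $j-1$. Let $\chi$ be the maximal segment in $P$ through $p$ with direction $u$. It contains no vertex, and splits $P$ into a left and a right subpolygon. For a point $y\notin\chi$, the geodesic $\pi(y,p)$ stays in the subpolygon containing $y$ and cannot bend on $\chi$. So it arrives at $p$ transversally, from the side of $y$. In particular, we can find the side of $y$ in $O(\log n)$ time.

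If $\ell=0$, the side of $s$ gives the answer. Otherwise, by Lemma 2, it suffices to find the side of a minimizer of the convex function
$$\psi(q)=g_\ell(q)+d(q,p),\qquad q\in c_\ell .$$
If $a_\ell$ and $b_\ell$ lie on the same side of $\chi$, then so does all of $c_\ell$, and we are done. Otherwise $\chi$ crosses $c_\ell$ at a point $q$, which lies in a run by genericity. Let $u'=\pm u$ be the direction from $q$ to $p$. Then
$$\psi'(q)=g_\ell'(q)-u'\cdot\tau_\ell .$$
The query $\mathrm{Slope}(\ell,q,u')$ gives the sign of this number, which is nonzero by induction. If it is positive, all minimizers lie on the side of $a_\ell$. Otherwise they all lie on the side of $b_\ell$.

Each call makes at most one recursive call, and the index decreases after every Side query. The scans take $O(k)$ time in total, and each call takes $O(\log n)$ further time. ∎

Note that the point $q$ in this proof need not lie on the optimal path to $p$. Convexity lets us infer the side of the true minimizer from the slope at $q$.

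We make queries generic by symbolic perturbation [8]. We move $p$ along $c_j$ by an infinitesimal $\varepsilon$, and then rotate $u$ by a much smaller infinitesimal $\varepsilon'$. Every non-generic line passes through one of finitely many points, namely the reflected images of the forbidden points, so the perturbed query is generic. We store the current line as the image of the initial line under an isometry, and do not normalize directions. Each test is then the sign of a polynomial of constant degree in $\varepsilon$ and $\varepsilon'$, and takes constant time.

**Lemma 8.** *We can compute all signatures in $O(nk+k^2\log^2 n)$ time.*

*Proof.* We process the cuts in order. To find the type of a run of $c_j$, we ask two Side queries at a point of the run, with $u$ equal to $\tau_j$ rotated infinitesimally clockwise and counterclockwise. The four possible pairs of answers correspond to the four types. These queries use only the signatures of earlier cuts.

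By Lemma 3 we can binary search for the backward prefix and the forward suffix. By Corollary 6, one more binary search in each part finds the remaining changes. So each cut needs $O(\log n)$ queries. ∎

## 4 Recovering the Path

We construct an optimal path backward from $t$. Suppose that we have reached a point $x$, and still need an optimal path to $x$ that visits $H_1,\dots,H_{j-1}$. Initially $x=t$ and $j=k+1$. Let $\ell=\ell_j(x)$. If $\ell=0$ we finish with $\pi(s,x)$. Otherwise we need the *contact* on $c_\ell$, a minimizer of $g_\ell+d(\cdot,x)$. Our queries do not return the contact, but they let us search for it.

**Lemma 9.** *Let $D$ be the geodesic or Euclidean distance to a given point, and assume that $D$ is strictly convex on $c_\ell$. Given $O(n)$ points of $c_\ell$, including its endpoints, in $O(n+k\log^2 n)$ time we can find either the one that minimizes $g_\ell+D$ over $c_\ell$, or the gap between two consecutive points that contains the minimizer.*

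*Proof.* We have $D'(p)=-u\cdot\tau_\ell$, where $u$ is the direction in which the corresponding path leaves $p$. Two Slope queries therefore give the sign of $(g_\ell+D)'$ just before and just after any point $p$. By strict convexity these signs are nonzero, so the perturbation $\varepsilon'$ does not affect them. They tell us whether the minimizer lies before $p$, at $p$, or after $p$. We binary search using linear-time median selection. ∎

When we find only a gap, we continue with a contact that we do not yet know, as in parametric search [15].

**Starting from a Known Point.** Suppose that the geodesic from some interior point of $c_\ell$ to $x$ starts along $c_\ell$. Then it passes through an endpoint of $c_\ell$, and so does the geodesic to $x$ from every other point of $c_\ell$. Since $g_\ell$ is 1-Lipschitz, we can take this endpoint as the contact.

Otherwise, the funnel from $x$ to $c_\ell$ splits $c_\ell$ into $O(n)$ pieces, computable in $O(n)$ time [10]. On each piece, $d(\cdot,x)$ is a constant plus the Euclidean distance to a point strictly left of the line of $c_\ell$. We apply Lemma 9 to the endpoints of the pieces. If it returns the contact, we continue from there. If it returns a piece, we know a point $y$ for which the following holds.

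> $(*)$ The point $y$ lies strictly left of the line of $c_\ell$. The contact $q$ is the unique minimizer of $g_\ell(q)+\|q-y\|$ on $c_\ell$, and the path leaves $q$ in the direction of $y$.

In later steps, $y$ may lie outside $P$.

**Continuing from an Unknown Contact.** Assume $(*)$. We first apply Lemma 9 to the endpoints of the runs of $c_\ell$. Suppose that $q$ lies inside a run. Then we know $h=\ell_\ell(q)$. Moreover, $w_\ell(q)$ has the same component along $\tau_\ell$ as the direction from $q$ to $y$. So the run is either leaving, and $w_\ell(q)$ points at $y$, or it is entering, and $w_\ell(q)$ points at the mirror image of $y$ in $c_\ell$. The signature tells us which. Let $y'$ be the point that $w_\ell(q)$ points at.

Now draw the lines from $y'$ through all vertices, through all endpoints of cuts, and through $s$. We apply Lemma 9 to their intersections with $c_\ell$. Suppose that we again get a gap. Then the last edge of the optimal path to $q$ lies on a line that contains none of these points. It follows that $h\ge1$, that this edge starts at a contact $q'$ in the relative interior of $c_h$, and that it lies in the interior of $P$.

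Since $q\notin H_h$, the edge leaves $c_h$ to the left. Since $q$ lies between $q'$ and $y'$, the functions $d(\cdot,q)$ and $\|\cdot-y'\|$ have the same derivative along $c_h$ at $q'$. So $q'$ also minimizes the strictly convex function $g_h+\|\cdot-y'\|$. Hence $(*)$ holds for $h$, $q'$, and $y'$, and we repeat.

As soon as Lemma 9 returns a contact exactly, we know the line along which the path leaves it. Intersecting this line with the previously handled cut gives the previous unknown contact, and in the same way we get all the others. We then continue from the contact that was returned, as a known point.

The index decreases in every step, so we apply Lemma 9 only $O(k)$ times. Together with Lemma 8, this proves the following.

**Theorem 10.** *The path problem can be solved deterministically in $O(nk+k^2\log^2 n)$ time.*

## 5 Removing the Starting Point

We return to the full list of pockets, with indices modulo $k$. If $P$ is star-shaped, a single point is an optimal route, and we can find one in linear time [13]. So by Lemma 1 we may assume that no point lies in all pockets.

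A *tour* is a sequence of points $p_i\in H_i$, for $i=1,\dots,k$. Its *legs* are the geodesics $\pi(p_i,p_{i+1})$, and its length is their total length. By Lemma 1, a shortest tour gives a shortest watchman route.

Let $F(j,x)$ be the length of a shortest path from $x$ to $x$ that visits $H_{j+1},\dots,H_{j+k}$. Theorem 10 computes it, together with a tour of at most this length. Conversely, a tour whose leg $\pi(p_j,p_{j+1})$ contains $x$ has length at least $F(j,x)$. As in Lemma 2, the function $F(j,\cdot)$ is convex along geodesics.

### 5.1 Choosing the Anchors

The *marks* of $c_j$ are its endpoints and the points where it is crossed by the lines of the other cuts. Between two consecutive marks, membership in every pocket is constant. An *anchor* is a pair $(j,x)$ from one of the following *groups*.

- **(A)** For each $j$, the pairs $(j,z)$ where $z$ is a mark of $c_j$.
- **(B)** For each $j$, and each of the four geodesics from an endpoint of $c_j$ to an endpoint of $c_{j+1}$, the pairs $(j,v)$ where $v$ is a vertex of $P$ on this geodesic.
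- **(C)** For each vertex $v$, the pair $(j,v)$ with $v\in H_j\setminus H_{j+1}$, if there is one.

The index in (C) is unique, since $v$ lies on the half-open boundary arc from $a_j$ to $a_{j+1}$. We discard empty groups, which leaves $O(n)$ groups. The *value* of an anchor $(j,x)$ is $F(j,x)$, and the value of a group is the smallest value of its anchors. The points of a group lie on one geodesic. So, by convexity, we can find its best anchor by solving $O(\log n)$ path problems.

**Lemma 11.** *Given a tour with a vertex $v$ of $P$ on one of its legs, in $O(n)$ time we can find an anchor whose value is at most the length of the tour.*

*Proof.* Let $v\in\pi(p_j,p_{j+1})$. If $v\in H_{j+1}$, we replace $p_{j+1}$ by $v$, which does not lengthen the tour, and increase $j$. This stops because $v$ is not in all pockets. So assume that $v\notin H_{j+1}$. If $v\in H_j$, which is the case after any replacement, then $(j,v)$ is of kind (C).

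Otherwise, $v$ lies on a geodesic between points $q\in c_j$ and $q'\in c_{j+1}$. This geodesic is contained in the geodesic triangle with corners $q$, $a_{j+1}$, and $b_{j+1}$. As $v\in\partial P$, it lies on $\pi(q,a_{j+1})$ or $\pi(q,b_{j+1})$. The same argument replaces $q$ by an endpoint of $c_j$. Hence $(j,v)$ is of kind (B). ∎

### 5.2 Testing for Optimality

**Lemma 12.** *Let $x,p_{j+1},\dots,p_{j+k}$ realize $F(j,x)$, and choose $i$ with $p_i\ne x$. If $F(i,p_i)\ge F(j,x)$, then $p_1,\dots,p_k$ is a shortest tour.*

*Proof.* Such an $i$ exists because $x$ is not in all pockets. Let $p_1^*,\dots,p_k^*$ be a shortest tour. During the time interval $[0,1]$, move each $p_h$ to $p_h^*$, and $x$ to $p_j^*$, along geodesics at constant speeds. The length $L$ of the closed curve through these $k+1$ points is convex in time. It suffices to show that its right derivative $L'(0)$ is nonnegative.

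Partition the cyclic sequence of initial points into maximal *clusters* of consecutive equal points. On each geodesic between two clusters, fix a point $m$ that is neither an endpoint nor a vertex of $P$. At time $\delta$, the moved geodesic passes within $O(\delta)$ of $m$, by convexity, and is straight in a fixed neighborhood of $m$. Forcing it through $m$ thus costs only $O(\delta^2)$. Hence $L'(0)$ is the sum, over all clusters, of the derivative obtained by moving that cluster alone.

Moving a cluster that does not include the entry $x$ gives a curve of length at least $F(j,x)=L(0)$. The remaining cluster does not include $p_i$, so moving it gives a curve of length at least $F(i,p_i)\ge L(0)$. Every term of the sum is therefore nonnegative. ∎

### 5.3 Moving a Tour to an Anchor

When the test of Lemma 12 fails, we get a shorter tour. This tour need not pass through an anchor, so we deform it until it does. Unfolding and sliding a route are standard tools for this problem [4, 6].

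**Lemma 13.** *Given a tour of length $L$, in $O(nk)$ time we can find either a shortest tour or an anchor of value at most $L$.*

*Proof.* We treat consecutive equal points of the tour as a single *stop*, which owns their indices. There are always at least two stops. We change the tour in three phases, and its length never exceeds $L$. At the start, and after each move, we check whether a leg contains a vertex. If so, we finish by Lemma 11. So every move starts with straight legs.

*Phase 1: pinning the stops.* We may *pin* a stop to $c_i$ if it owns $i$, lies on $c_i$, and the next stop is not in $H_i$. Initially no stop is pinned. Take an unpinned stop $B$, with predecessor $A$ and successor $C$. Move $B$ toward $C$ until the first of the following events, breaking ties in the order listed.

- (a) The stop $A$ is pinned to $c_i$, and $B$ reaches $H_i$. Now both lie on $c_i$. Move $A$ along $c_i$ toward $B$. If $A$ is at a mark $z$ at any moment, return the anchor $(i,z)$. Otherwise merge $A$ and $B$ into one unpinned stop. Since $A$ has not entered or left any pocket, the tour and all other pins remain valid.
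- (b) The stop $B$ reaches $C$. Merge them, keeping the pin of $C$ if it has one.
- (c) The stop $B$ is about to leave a pocket $H_i$ that it owns. Then $B\in c_i$ and $C\notin H_i$. Pin $B$ to $c_i$.

By the triangle inequality, these moves do not lengthen the tour. Each event decreases twice the number of stops minus the number of pins. So all stops are pinned after $O(k)$ events, each of which takes $O(n)$ time.

If a stop is now at a mark of the cut it is pinned to, we return that anchor. Otherwise, let $q_0,\dots,q_{m-1}$ be the stops. Each $q_r$ lies in the relative interior of a segment $I_r$ between two consecutive marks of its cut, and all legs lie in the interior of $P$. Any choice of points from $I_0,\dots,I_{m-1}$ defines a tour. The pins remain valid as long as the points are in the relative interiors.

*Phase 2: shortening, ignoring the polygon.* Consider the convex function
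$$\Lambda(q)=\sum_r\|q_r-q_{r+1}\|$$
on the box $I_0\times\dots\times I_{m-1}$. We find a point $q^\circ$ with $\Lambda(q^\circ)\le\Lambda(q)$ that is either on the boundary of the box or a critical point of $\Lambda$.

Consecutive segments $I_r$ and $I_{r+1}$ are not collinear, as the leg between them would contain an endpoint of a cut. By the definition of marks, the relative interior of each avoids the line of the other. So they bound a convex quadrilateral, which may degenerate to a triangle. Glue these quadrilaterals along $I_1,\dots,I_{m-1}$, reflecting where necessary to put consecutive ones on opposite sides. We get a sleeve from $I_0$ to a copy $I_0'$ of $I_0$.

Compute the shortest path in the sleeve from $q_0$ to its copy $q_0'$ with the funnel algorithm [14]. If it meets an endpoint of some $I_r$, its crossings with the segments give $q^\circ$. Otherwise it is straight. In that case, slide $q_0$ along $I_0$ toward a minimizer of the convex function $\|q_0-q_0'\|$, keeping the path straight. Stop when the path meets an endpoint of some $I_r$, or when the minimizer is reached. If no endpoint is met, all partial derivatives of $\Lambda$ vanish. The possible stopping times are roots of $O(m)$ polynomials of degree at most two, so this phase takes $O(k)$ time.

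*Phase 3: restoring the polygon.* Move the stops linearly from their positions at the end of Phase 1 to $q^\circ$. By convexity, $\Lambda$ stays at most $L$. A segment whose endpoints are interior to $P$ cannot leave $P$ without first touching a vertex. We compute the first such contact in $O(nk)$ time, and if there is one we apply Lemma 11. Otherwise $q^\circ$ is a tour of length $\Lambda(q^\circ)$. If it is on the boundary of the box, a stop is at a mark, and we return that anchor.

It remains to show that the tour is shortest when $q^\circ$ is an interior critical point. Consider a stop pinned to $c_i$. Let $u$ and $u'$ be the unit directions of its incoming and outgoing legs, and let $\nu$ be the unit normal of $c_i$ that points out of $H_i$. Criticality gives $u\cdot\tau_i=u'\cdot\tau_i$, and the pin gives $u'\cdot\nu>0$. Therefore $u'-u=\mu\nu$ with $\mu\ge0$.

Now move all $k$ points of the tour along geodesics toward any other tour. Let $v_\alpha,\dots,v_\beta$ be the initial velocities of the points of this stop. Since $p_i$ stays in $H_i$, we have $v_i\cdot\nu\le0$. The stop contributes
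$$u\cdot v_\alpha+\sum_{h=\alpha}^{\beta-1}\|v_{h+1}-v_h\|-u'\cdot v_\beta\ \ge\ (u-u')\cdot v_i\ \ge\ 0$$
to the initial derivative of the length. This holds for every stop, so by convexity the other tour is not shorter. ∎

**Corollary 14.** *Given an anchor, in $O(nk+k^2\log^2 n)$ time we can find either a shortest tour or an anchor of strictly smaller value.*

*Proof.* Solve the two path problems of Lemma 12. Either the first yields a shortest tour, or the second yields a tour that is strictly shorter than the value of the anchor. In the latter case, apply Lemma 13. ∎

## 6 Putting the Pieces Together

For the anchored problem, we discard the pockets that contain $s$ and solve the path problem with $t=s$. Lemma 1 and Theorem 10 give our first result.

**Theorem 15.** *Let $P$ be a simple polygon in general position with $n$ vertices and $k$ essential cuts, and let $s\in\partial P$. Given the essential cuts, a shortest watchman route through $s$ can be computed deterministically in $O(nk+k^2\log^2 n)$ time. The total running time is $O(n^2\log^2 n)$.*

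For the floating problem we first sample and then descend, as in the local search algorithm of Aldous [1].

**Theorem 16.** *A shortest watchman route in a simple polygon in general position with $n$ vertices can be computed in $O(n^{5/2}\log^3 n)$ expected time.*

*Proof.* Let $N=O(n)$ be the number of groups. Choose $r=\lceil\sqrt N\rceil$ groups independently and uniformly at random, search each of them, and take the best anchor found. Apply Corollary 14 to this anchor. If we get a shortest tour, we stop. Otherwise we search the group of the new anchor, and repeat with the best anchor of that group.

The value of the current group strictly decreases in every round, so the algorithm ends with a shortest tour. The number of groups searched after the sample is at most the number of groups that are strictly better than all sampled ones. Its expectation is at most
$$\sum_{i=1}^{N}(1-i/N)^r\le \frac{N}{r+1}=O(\sqrt n).$$
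Each search solves $O(\log n)$ path problems, and so takes $O(n^2\log^3 n)$ time. This dominates the cost of Corollary 14. ∎

**Without randomization.** We can also start the descent from an arbitrary group. It then searches each of the $O(n)$ groups at most once.

**Corollary 17.** *A shortest watchman route in a simple polygon in general position with $n$ vertices can be computed deterministically in $O(n^3\log^3 n)$ time.*
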